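\documentclass{iopart}
\usepackage{iopams}
\usepackage[colorlinks]{hyperref}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title{Non-Abelian anyonic interferometry with a minimal multi-photon circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berry, Aguado, Gilchrist and Brennen \cite{Berry} proposed a photonic simulation of the non-Abelian anyons in Kitaev's $S_3$ lattice model. Their circuit prepares a charge pair on a triangular plaquette using $14$ beam splitters, and succeeds with probability $9/55$. Here we prepare the same lattice state, from the same number of crystals and photons, using four balanced beam splitters and with probability $3/10$. We prove that three beam splitters never suffice, and that the largest probability allowed by any two-photon source, one further photon and any passive network is $0.30784\ldots$. This value follows from a formula that holds for every $N$-photon target state. The fusion channel of the charges is then read in a single shot, with no ancillas and no further postselection. With six balanced beam splitters the scheme extends to a square plaquette, on which no single spin reveals the fusion channel.
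\end{abstract}
\maketitle

\section{Introduction}

Two non-Abelian anyons created together from the vacuum need not annihilate when they meet again. If a third anyon has circled one of them in the meantime they can leave a particle behind, with a probability that depends only on the topology of the path. Kitaev's spin lattice models \cite{Kitaev} exhibit this effect exactly, and the smallest non-Abelian example is built on the permutation group $S_3$. The effect is a property of the entangled states of the lattice, so it can be observed without engineering the Hamiltonian. It is enough to prepare the states and carry out the braiding and fusion operations \cite{Aguado,Brennen}.

Such simulations have advanced rapidly on hardware with deterministic entangling gates. Trapped ions have been used to realize the $D_4$ model \cite{Iqbal} and, on $54$ qubits, the $S_3$ model \cite{Lo}. There are also protocols for small lattices \cite{Luo,Jovanovic}, and circuits that braid and fuse anyons without ancillas \cite{Rewire}. All of these use many gates between spins, and in linear optics each such gate is probabilistic.

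Multi-photon experiments demonstrated Abelian statistics on a single plaquette early on \cite{Lu,Pachos}. For the $S_3$ model, Goel {\it et al.}\ \cite{Goel} have implemented ribbon operators on one photonic qutrit, and Byles {\it et al.}\ \cite{Byles1,Byles2} have reduced the measurement of braiding and fusion data to two qudits. These reductions avoid preparing the entangled state of a whole plaquette. That task was addressed by Berry {\it et al.}\ \cite{Berry}, who encode each spin in a qubit and a qutrit. The hard part is a state of three qutrits, which they obtain from one single photon and one pair emitted coherently by three down-conversion crystals. Their circuit has $14$ beam splitters and success probability $9/55$, and they leave open how far it can be optimised. To our knowledge these figures have not been improved. Their interferometric measurement of the fusion amplitudes needs up to four more postselected gates and four entangled ancilla photons. They also give a simpler measurement on a single spin, whose agreement with the fusion amplitudes they point out is accidental.

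In this paper we settle the optimisation problem and remove the cost of the measurement. Four balanced beam splitters prepare the state with probability $3/10$. Four is the minimum number, and $3/10$ is within $3\%$ of the largest possible probability, which we determine exactly. The fusion amplitudes, and also the fusion outcome of each individual run, can be measured on every postselected event. A circuit of the same kind prepares charges on opposite corners of a square with probability $1/8$.

Several ingredients come from earlier work. The charge states and their braiding are those of Refs.~\cite{Aguado,Brennen}, and the separation into qubit and qutrit factors is from Ref.~\cite{Berry}. Sending the extra photon to a different qutrit in each of three terms is the idea behind the qutrit Greenberger--Horne--Zeilinger (GHZ) scheme of Krenn {\it et al.}\ \cite{Krenn1,Krenn2}, and we combine it with Hong--Ou--Mandel interference \cite{HOM}. Our fusion measurement uses qutrit charge conjugation, whose role in the $S_3$ model is well known \cite{Verresen}. Exact results on postselected optics have been obtained before for two-photon gates \cite{Kieling} and for the feasibility of two-photon states \cite{Gliniasty}.

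We proceed from the lattice to the plaquette and then to the optics. Section~\ref{sec:2} recalls the model and expresses the fusion channel through two parities. Section~\ref{sec:3} writes the plaquette states in a basis suited to photons. Section~\ref{sec:4} gives the circuits and measurements, followed by the proofs of optimality, and Sec.~\ref{sec:5} discusses the scope of the results.

\section{Spin lattice model and its charge pairs}
\label{sec:2}

\subsection{The $S_3$ gauge theory}

We write the elements of $S_3$ as $r^nt^s$, with $n\in\mathbb{Z}_3$, $s\in\mathbb{Z}_2$ and $trt=r^{-1}$. The generators $r$ and $t$ are called $c_-$ and $t_0$ in Ref.~\cite{Berry}. With $\omega=e^{2\pi i/3}$, the two dimensional irreducible representation (irrep) and its character are
\begin{equation}
\eqalign{
R(r)=e^{-2\pi i\sigma^z/3},\qquad R(t)=\sigma^x,\cr
\chi(r^n)=\omega^n+\omega^{-n},\qquad \chi(r^nt)=0.}
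\end{equation}
Each oriented edge of a connected planar lattice carries a six level spin with basis labelled by $S_3$. The gauge transformation $T_h(v)$ multiplies the edges leaving vertex $v$ by $h$ on the left, and those entering $v$ by $h^{-1}$ on the right. The ground state of Kitaev's Hamiltonian is invariant under all $T_h(v)$ and has no flux through any face.

The configurations without flux are obtained by assigning an element $\gamma_v$ to each vertex and placing $\gamma_v\gamma_w^{-1}$ on the edge $[v,w]$. We denote them by $\ket{\gamma}$, so the ground state is $\mathcal{N}\sum_\gamma\ket{\gamma}$, where $\mathcal{N}$ is a normalisation constant. A pair of non-Abelian electric charges at $v$ and $v'$ is described by a $2\times2$ matrix $M$ \cite{Berry,Brennen}:
\begin{equation}
\ket{M}=\mathcal{N}\sum_\gamma \mathrm{tr}[MR(g)^\dagger]\,\ket{\gamma},\qquad g=\gamma_v\gamma_{v'}^{-1}.
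\label{eq:M}
\end{equation}
Here $g$ is the ordered product of the spins along any path from $v$ to $v'$, with inverses for edges traversed backwards. It takes all six values equally often, so Schur orthogonality gives $\ip{M}{M'}=\mathrm{tr}(M^\dagger M')/2$. Since $T_h(w)$ replaces $\gamma_w$ by $h\gamma_w$, a change of summation variable gives
\begin{equation}
T_h(v)\ket{M}=\ket{R(h)M},\qquad T_h(v')\ket{M}=\ket{MR(h)^\dagger},
\label{eq:T}
\end{equation}
while gauge transformations at other vertices leave $\ket{M}$ unchanged.

\subsection{Braiding and fusion}
\label{sec:fusion}

A pair created from the vacuum is in the state $\ket{\mathbf{1}}$, and taking a flux $h$ around the charge at $v$ applies $T_h(v)$ \cite{Aguado,Brennen}. The amplitude for the pair to fuse back to the vacuum is then
\begin{equation}
F(h)=\bra{\mathbf{1}}T_h(v)\ket{\mathbf{1}}=\chi(h)/2 .
\label{eq:F}
\end{equation}
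More generally, the fusion channel is the irrep in which $M$ transforms under $M\to R(h)MR(h)^\dagger$. It is the vacuum for $M=\mathbf{1}$, the Abelian sign charge for $M=\sigma^z$, and the non-Abelian charge for $M$ in the span of $\sigma^x$ and $\sigma^y$.

These three channels can be distinguished by products of single-spin operators. Define
\begin{equation}
X=\prod_{w}T_t(w),\qquad Z=\prod_{e\in\,\mathrm{path}}(-1)^{s_e},
\label{eq:XZ}
\end{equation}
where the first product is over all vertices, the second is over a path from $v$ to $v'$, and $s_e$ is the exponent of $t$ on edge $e$. Every edge has two ends, so $X$ acts on each spin separately as
\begin{equation}
\ket{r^nt^s}\to\ket{t\,r^nt^s\,t}=\ket{r^{-n}t^s}.
\label{eq:conj}
\end{equation}
By Eq.~(\ref{eq:T}), $X\ket{M}=\ket{\sigma^xM\sigma^x}$. The operator $Z$ multiplies each term of Eq.~(\ref{eq:M}) by the sign of the permutation $g$. Because $\mathrm{sgn}(g)R(g)=\sigma^zR(g)\sigma^z$, we have $Z\ket{M}=\ket{\sigma^zM\sigma^z}$. The channels are therefore
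\begin{equation}
\begin{array}{ll}
Z=+1,\ X=+1: & \mbox{vacuum},\\
Z=+1,\ X=-1: & \mbox{sign charge},\\
Z=-1: & \mbox{non-Abelian charge}.
\end{array}
\label{eq:channels}
\end{equation}
This holds for the states (\ref{eq:M}) on a lattice of any size, and for any separation of the two charges.

\section{Triangular and square plaquette schemes}
\label{sec:3}

\subsection{Initial states}
\label{sec:states}

We store $\ket{r^nt^s}$ as a qutrit $\ket{n}$ and a qubit $\ket{s}$, and place the charges at $v_1$ and $v_3$. The edges of the two plaquettes are
\[
\begin{array}{ll}
\mbox{triangle:} & a=[v_1,v_2],\ b=[v_1,v_3],\ c=[v_3,v_2],\\
\mbox{square:} & a=[v_1,v_2],\ b=[v_1,v_4],\ c=[v_3,v_2],\ d=[v_3,v_4].
\end{array}
\]
For the triangle this is the encoding of Ref.~\cite{Berry} with the two qubit labels interchanged. The special encoding used there for the third edge corresponds to our reversed orientation of $c$.

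Only the rotations $g=r^m$ contribute to $\ket{\mathbf{1}}$. If $a$ holds $r^nt^s$ then $c$ holds $r^{n-m}t^s$, so the qubits of $a$ and $c$ factor out in the Bell state $(\ket{00}+\ket{11})/\sqrt2$. On the triangle the qubit of $b$ is $\ket{0}$, and on the square the qubits of $b$ and $d$ form a second Bell pair. The qutrits are left in the states
\begin{eqnarray}
\Psi_3&=&\frac{1}{\sqrt{18}}\sum_{m,n}\chi(r^m)\ket{n}_a\ket{m}_b\ket{n-m}_c,\\
\Psi_4&=&\frac{1}{\sqrt{54}}\sum_{m,n,n'}\chi(r^m)\ket{n}_a\ket{n'}_b\ket{n-m}_c\ket{n'-m}_d .
\end{eqnarray}
The first is the state produced by the circuit of Ref.~\cite{Berry}.

Both states are simpler in the Fourier basis. For $k\in\mathbb{Z}_3$, let $a_k$ and $d_k$ denote the state $3^{-1/2}\sum_n\omega^{kn}\ket{n}$ of the corresponding qutrit, and let $b_k$ and $c_k$ denote $3^{-1/2}\sum_n\omega^{-kn}\ket{n}$. Then $\ket{m}_b=3^{-1/2}\sum_j\omega^{jm}b_j$, and
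\[
\sum_n\ket{n}_a\ket{n-m}_c=\sum_k\omega^{-km}a_kc_k,\qquad
\sum_n\ket{n}_b\ket{n-m}_d=\sum_j\omega^{jm}b_jd_j .
\]
Using $\sum_m\chi(r^m)\omega^{(j-k)m}=3(1-\delta_{jk})$ we obtain
\begin{equation}
\Psi_3=\frac{1}{\sqrt6}\sum_{j\ne k}a_kb_jc_k,\qquad
\Psi_4=\frac{1}{\sqrt6}\sum_{j\ne k}a_kb_jc_kd_j .
\label{eq:targets}
\end{equation}

The square has a property that the triangle lacks. On the triangle the spin $b$ equals $g$, so it carries information about $M$. On the square, every operator $O$ acting on one spin satisfies
\begin{equation}
\bra{M}O\ket{M'}=\frac{\mathrm{tr}\,O}{6}\,\ip{M}{M'} .
\label{eq:blind}
\end{equation}
To see this, note that the other three spins fix the value of this one, so only the diagonal part of $O$ contributes. That value is uniformly distributed for each fixed $g$, which gives Eq.~(\ref{eq:blind}). The result of a braid is thus stored entirely in correlations between spins.

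\subsection{The $T_h(v_1)$ operations}

On either plaquette $T_h(v_1)$ multiplies the spins $a$ and $b$ by $h$ on the left. The generator $r$ shifts $n$ by one, and $t$ sends $(n,s)$ to $(-n,s+1)$. In the Fourier basis,
\begin{equation}
\begin{array}{ll}
T_r(v_1): & a_k\to\omega^{-k}a_k,\quad b_j\to\omega^{j}b_j,\\
T_t(v_1): & a_k\to a_{-k},\quad b_j\to b_{-j},\quad \mbox{flip the qubits of $a$ and $b$}.
\end{array}
\label{eq:braids}
\end{equation}
We assign one optical rail to each Fourier basis state. Every braid then consists of phase shifts and rail crossings, and the protocol never needs to return to the group basis.

\section{Linear optics circuits and their optimality}
\label{sec:4}

Each qutrit is one photon in three rails. From now on $a_k$, $b_k$ and the other mode labels also stand for creation operators, and a polynomial in them stands for the state it creates from the vacuum. Postselection is the projector $\Pi$ onto one photon in each qutrit. If the output of a circuit is $\Phi$ and $\Pi\Phi=\sqrt{p}\,\Psi$, we say that it prepares $\Psi$ with probability $p$.

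We count resources as in Ref.~\cite{Berry}. The qubit photons are supplied separately and do not enter the circuit, and $p$ is conditional on the stated input. A balanced beam splitter is written $(x,y)\Rightarrow(u,w)$, meaning $x\to(u+w)/\sqrt2$ and $y\to(u-w)/\sqrt2$. A dot marks an empty input.

\subsection{Preparing the triangle}
\label{sec:triangle}

Crystal $k$ emits into the rails $x_k$ and $y_k$, and a single photon enters in rail $z$. With the pump power divided in the ratio $1:2:2$, the input containing one pair is
\begin{equation}
z\,\big(x_0y_0+\sqrt2\,x_1y_1+\sqrt2\,x_2y_2\big)/\sqrt5 .
\label{eq:input}
\end{equation}
The rails $x_0$, $y_0$, $y_1$ and $x_2$ go directly to the outputs $a_0$, $c_0$, $c_1$ and $a_2$. The rest of the circuit is
\begin{equation}
\begin{array}{ll}
(y_2,x_1)\Rightarrow(b_0,w),\quad & (z,w)\Rightarrow(u_+,u_-),\\
(u_+,\cdot)\Rightarrow(b_1,c_2), & (u_-,\cdot)\Rightarrow(a_1,b_2).
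\end{array}
\label{eq:circuit}
\end{equation}

After the first beam splitter the state is $z[a_0c_0+c_1(b_0-w)+a_2(b_0+w)]/\sqrt5$. The other three give
\[
z\to\frac{a_1+b_1+b_2+c_2}{2},\qquad
zw\to\frac{u_+^2-u_-^2}{2}\to\frac{(b_1+c_2)^2-(a_1+b_2)^2}{4}.
\]
The absence of a term $u_+u_-$ is the Hong--Ou--Mandel effect. Keeping one photon in each qutrit, the three contributions become
\begin{equation}
\eqalign{
z\,a_0c_0\to a_0(b_1+b_2)c_0/2,\cr
z\,c_1(b_0-w)\to a_1(b_0+b_2)c_1/2,\cr
z\,a_2(b_0+w)\to a_2(b_0+b_1)c_2/2.}
\end{equation}
These are the six terms of $\Psi_3$, each with amplitude $1/(2\sqrt5)$. Hence
\begin{equation}
p=\frac{6}{20}=\frac{3}{10}.
\end{equation}
The unequal pumping serves only to keep the circuit small. \ref{app:equal} obtains the same probability from the equally pumped crystals of Ref.~\cite{Berry}.

\subsection{Preparing the square}

For the square we use equally pumped crystals and two single photons, so the input is $zz'(x_0y_0+x_1y_1+x_2y_2)/\sqrt3$. The rails $x_0$, $y_0$, $x_1$ and $y_1$ go directly to $a_0$, $c_0$, $b_0$ and $d_0$, and the others pass through
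\begin{equation}
\begin{array}{lll}
(z,x_2)\Rightarrow(u_+,u_-),\ & (u_+,\cdot)\Rightarrow(a_1,b_2),\ & (u_-,\cdot)\Rightarrow(c_2,d_1),\\
(z',y_2)\Rightarrow(w_+,w_-), & (w_+,\cdot)\Rightarrow(c_1,d_2), & (w_-,\cdot)\Rightarrow(a_2,b_1).
\end{array}
\end{equation}
Now $z\to(a_1+b_2+c_2+d_1)/2$ and $z'\to(a_2+b_1+c_1+d_2)/2$, while $zz'x_2y_2\to(u_+^2-u_-^2)(w_+^2-w_-^2)/4$. The products $u_+^2w_-^2$ and $u_-^2w_+^2$ each leave two qutrits empty and are rejected. What survives is
\begin{equation}
\eqalign{
zz'x_0y_0\to a_0c_0(b_1d_1+b_2d_2)/4,\cr
zz'x_1y_1\to (a_1c_1+a_2c_2)b_0d_0/4,\cr
zz'x_2y_2\to (a_1c_1b_2d_2+a_2c_2b_1d_1)/4.}
\end{equation}
These are the six terms of $\Psi_4$, each with amplitude $1/(4\sqrt3)$, so $p=1/8$.

\subsection{Measuring fusion data without ancillas}

Every operation that follows acts within a single qubit or qutrit. It therefore commutes with $\Pi$, and the final photon detection also performs the postselection.

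To find the fusion channel we measure the parities (\ref{eq:XZ}). The value of $Z$ is obtained by detecting the qubits in their computational basis. By Eq.~(\ref{eq:conj}), $X$ leaves the qubits alone and exchanges rails $1$ and $2$ of every qutrit. We combine these two rails of each qutrit on a balanced beam splitter. Then $X=-1$ exactly when an odd number of photons leave by the difference ports. Every accepted run thus yields one of the outcomes (\ref{eq:channels}). The whole experiment on the qutrits takes seven beam splitters for the triangle and ten for the square.

Since $R(r^{\pm1})=(-\mathbf{1}\mp i\sqrt3\,\sigma^z)/2$ and $R(r^nt)$ is off-diagonal, the outcome probabilities after braiding a flux $h$ are
\begin{equation}
\begin{array}{l|ccc}
h & \mbox{vacuum} & \mbox{sign} & \mbox{non-Abelian}\\ \hline
\mbox{identity} & 1 & 0 & 0\\
r^{\pm1} & 1/4 & 3/4 & 0\\
r^nt & 0 & 0 & 1
\end{array}
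\end{equation}
This makes the order of braids visible in single events. Braiding the fluxes $t,t,rt,rt$ in turn has no net effect, and the charges always annihilate. The same fluxes in the order $t,rt,t,rt$ give $h=r^2$, and a sign charge remains with probability $3/4$.

The amplitudes (\ref{eq:F}), including their signs, can be measured just as directly, because $T_h(v_1)$ is a product of single-photon unitaries. By Eq.~(\ref{eq:braids}), $T_{r^{\pm1}}(v_1)$ is diagonal in our rails, so $F(r^{\pm1})$ is the mean of $\omega^{\pm(j-k)}$ over detections in $a_k$ and $b_j$. The operator $T_t(v_1)$ is a product of four rail exchanges, each measured with one beam splitter. The remaining cases need only extra phase shifts, since $r^nt=r^{2n}tr^{-2n}$.

For comparison, the controlled $T_{r^{\pm1}}$ operation of Ref.~\cite{Berry} uses four gates that each succeed with probability $1/9$ \cite{OBrien}. Even with its four ancilla photons given, that experiment accepts a fraction $(9/55)\,9^{-4}\approx2.5\times10^{-5}$ of the inputs. Here the same amplitude is measured with the four beam splitters (\ref{eq:circuit}) alone, and the accepted fraction is $3/10$.

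\subsection{The largest success probability}
\label{sec:optimum}

We first solve a more general problem. Let $\Psi$ be any state with one photon in each of $N$ disjoint sets of rails, which we call registers. The input is one single photon together with an arbitrary state of $N-1$ photons in other modes. The network is any fixed passive one, with any number of empty inputs and discarded outputs, so loss is included. We may take the input to be pure, since each pure component of a successful mixed input must itself give a multiple of $\Psi$.

Choose a normalised mode $\alpha_i$ in each register, and weights $\eta_i\ge0$ with $\sum_i\eta_i\le1$. For $S\subseteq\{1,\ldots,N\}$, let $\Psi_S$ be the component of $\Psi$ in which photon $i$ occupies $\alpha_i$ for $i\in S$ and is orthogonal to $\alpha_i$ for $i\notin S$. Set
\begin{equation}
\kappa_S=\sum_{\emptyset\ne J\subseteq S}(-1)^{|J|-1}\,|J|\;|J|!\,\prod_{i\in J}\eta_i .
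\label{eq:kappa}
\end{equation}
We claim that \emph{the optimal probability for preparing $\Psi$ is given by}
\begin{equation}
\frac{1}{p_{\max}}=\inf_{\alpha,\eta}\ \sum_S\frac{\|\Psi_S\|^2}{\kappa_S}.
\label{eq:general}
\end{equation}
Terms with $\Psi_S=0$ are omitted, and a term with $\Psi_S\ne0$ and $\kappa_S=0$ is infinite.

To prove this, let $\ell$ be the output mode into which the network sends the single photon. We can write $\ell=\sum_i\sqrt{\eta_i}\,\alpha_i+\ell_0$, where $\ell_0$ lies in the discarded rails. By unitarity the other photons emerge in modes orthogonal to $\ell$. The output therefore satisfies $P\Phi=\Phi$, where $P$ projects onto the states with exactly one photon in $\ell$. Conversely, every normalised $N$-photon state with $P\Phi=\Phi$ is a possible output.

Next we diagonalise $K=\Pi P\Pi$. Let $\hat n$ count the photons in $\ell$, and let a bar denote an annihilation operator. The binomial theorem gives
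\begin{equation}
P=\sum_{j\ge1}(-1)^{j-1}j{\hat n\choose j},\qquad
{\hat n\choose j}=\frac{\ell^{\,j}\bar\ell^{\,j}}{j!}.
\end{equation}
On states with one photon per register, $\bar\ell^{\,j}$ acts as $j!\sum_{|J|=j}\prod_{i\in J}\sqrt{\eta_i}\,\bar\alpha_i$. Different sets $J$ empty different registers and so give orthogonal states. It follows that
\begin{equation}
K=\sum_{J\ne\emptyset}(-1)^{|J|-1}\,|J|\;|J|!\,\Big(\prod_{i\in J}\eta_i\,\alpha_i\bar\alpha_i\Big)\Pi ,
\end{equation}
and hence $K\Psi_S=\kappa_S\Psi_S$.

Suppose now that $\Pi P\Phi=\sqrt p\,\Psi$ with $p>0$. The operators $\Pi P$ and $K$ have the same range, so $\Psi_S=0$ whenever $\kappa_S=0$. Put $Y=\sum_S\Psi_S/\kappa_S$ and $\Lambda=\sum_S\|\Psi_S\|^2/\kappa_S$. Then $KY=\Psi$ and $\|PY\|^2=\ip{Y}{\Psi}=\Lambda$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\sqrt p\,\Lambda=\ip{PY}{\Phi}\le\sqrt\Lambda .
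\end{equation}
Thus $p\le1/\Lambda$, with equality for $\Phi=PY/\sqrt\Lambda$. Optimising over $\ell$ proves Eq.~(\ref{eq:general}).

To apply the formula to the triangle, write
\begin{equation}
\Psi_3=\frac{1}{\sqrt3}\sum_ka_k\phi_kc_k,\qquad \phi_k=\frac{b_{k+1}+b_{k-1}}{\sqrt2}.
\label{eq:phi}
\end{equation}
The $\phi_k$ are linearly independent unit vectors with mutual overlaps $1/2$. Since $\kappa_\emptyset=0$, the state must vanish when each qutrit is projected orthogonally to its mode $\alpha_i$. Marking projected vectors with a tilde, this says that $\sum_k\tilde a_k\tilde\phi_k\tilde c_k=0$. In each qutrit the three projected vectors span a plane.

We show that all three terms of this sum vanish, by an argument akin to Tao's for the slice rank of a diagonal tensor \cite{Tao}. A single nonzero term cannot sum to zero. If exactly two are nonzero, they are parallel in every qutrit. The third has a zero factor in some qutrit, and there the projected vectors span only a line, which is impossible. If all three are nonzero, label them so that $\tilde a_0$ and $\tilde a_1$ are independent and expand $\tilde a_2$ in this basis. Both $\tilde\phi_0\tilde c_0$ and $\tilde\phi_1\tilde c_1$ must then be multiples of $\tilde\phi_2\tilde c_2$, so the $\tilde\phi_k$ span only a line, which is again impossible.

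Each projection annihilates at most one of its three vectors, so the three qutrits must remove one term each. The state is symmetric under permutations of the label $k$, and up to phases we may take
\begin{equation}
\alpha_1=a_1,\qquad\alpha_2=\phi_0,\qquad\alpha_3=c_2 .
\label{eq:forced}
\end{equation}
The term $k=0$ then has $S=\{2\}$ and squared norm $1/3$. The term $k=1$ splits between $S=\{1\}$ and $S=\{1,2\}$, with squared norms $1/4$ and $1/12$. The term $k=2$ splits in the same way between $\{3\}$ and $\{2,3\}$. The best probability for given weights is therefore determined by
\begin{equation}
\frac1p=\frac{1}{3\eta_2}+\sum_{i=1,3}\left[\frac{1}{4\eta_i}+\frac{1}{12(\eta_i+\eta_2-4\eta_i\eta_2)}\right].
\label{eq:cost}
\end{equation}
The circuit (\ref{eq:circuit}) has weights $(1/4,1/2,1/4)$, where the right side equals $10/3$. It is thus exactly optimal for the way it divides the single photon. Minimising over the weights (see \ref{app:min}) gives
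\begin{equation}
p_{\max}=\max_{0<\eta<1}\ 3\left[\frac1\eta+\frac{3}{1-\eta}+\frac{1}{1-3\eta+4\eta^2}\right]^{-1}=0.30784\ldots
\label{eq:pmax}
\end{equation}

Three crystals are enough to attain this value. At the optimum $\ell_0=0$, so $P$ acts only on $a_1$, $c_2$ and the $b_j$. The optimal output then has the form $PY=\ell\,(\lambda a_0c_0+c_1\xi_1+a_2\xi_2)$, where $\lambda$ is a number and $\xi_1,\xi_2$ are combinations of those five modes orthogonal to $\ell$. The pair state in brackets has a Schmidt decomposition with at most three terms, one for each crystal.

The same argument with orthonormal $\phi_k$ applies to the qutrit GHZ state $\sum_ka_kb_kc_k/\sqrt3$. It gives $1/p=\sum_i1/(3\eta_i)$, so the optimum for that state is exactly $1/3$. Preparing it and then applying the filter $b_k\to\phi_k/\sqrt2$ would give $\Psi_3$ with probability only $1/6$.

\subsection{The fewest beam splitters}
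\label{sec:fewest}

Finally we show that \emph{no circuit with three or fewer beam splitters prepares $\Psi_3$ with nonzero probability}. The input is a single photon and a pair $\sum_k\lambda_kx_ky_k$ from any number of crystals, each feeding its own two rails. The amplitudes $\lambda_k$ and the reflectivities are arbitrary, and phase shifts and crossings are free. We also allow the rails of each qutrit to represent any orthonormal basis, so that $a_k$, $b_k$ and $c_k$ may now be superpositions of rails.

Follow the rails through the circuit, and group into one cluster those that are linked by beam splitters. A cluster of $n$ rails contains at least $n-1$ beam splitters, and no photon leaves its cluster. Write the output as $\ell Q$, with $Q$ the output state of the pair. Call two rails, and their clusters, \emph{coupled} if the product of these rails occurs in $Q$. Each input rail belongs to at most one crystal, so a cluster of $n$ rails is coupled to at most $n$ clusters.

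By Eqs.~(\ref{eq:forced}) and (\ref{eq:cost}), we may assume $\ell=l_1a_1+l_2\phi_0+l_3c_2+\ell_0$ with all $l_i\ne0$. The cluster $\mathcal{C}$ containing the single photon therefore includes every rail that overlaps $a_1$, $\phi_0$ or $c_2$. In particular it includes a rail of each qutrit. If $Q_{ab}$ is the part of $Q$ with one photon in $a$ and one in $b$, and similarly for the other pairs, then success requires
\begin{equation}
l_1a_1Q_{bc}+l_2\phi_0Q_{ac}+l_3c_2Q_{ab}=\lambda\sum_ka_k\phi_kc_k,\qquad\lambda\ne0 .
\label{eq:success}
\end{equation}

Let $\mu$ be a rail of $a$ outside $\mathcal{C}$ that overlaps $a_2$. Such a rail exists whenever $\mathcal{C}$ has only one rail of $a$, since that rail is then $a_1$. Let $\nu$ denote any rail of $b$ outside $\mathcal{C}$. We have $\ip{\mu}{a_1}=\ip{\nu}{\phi_0}=0$, so the overlaps of Eq.~(\ref{eq:success}) with $\mu\phi_0c_2$ and $\mu\nu c_2$ read
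\begin{equation}
\eqalign{
l_2\ip{\mu c_2}{Q}+l_3\ip{\mu\phi_0}{Q}=\lambda\ip{\mu}{a_2}/2,\cr
l_3\ip{\mu\nu}{Q}=\lambda\ip{\mu}{a_2}\ip{\nu}{\phi_2}.}
\end{equation}
Hence $\mu$ is coupled to $\mathcal{C}$, and to every $\nu$ that overlaps $\phi_2$. In the same way, if $\mathcal{C}$ has only one rail of $c$, there is a rail $\mu'$ of $c$ outside $\mathcal{C}$ that is coupled to $\mathcal{C}$ and to every $\nu$ that overlaps $\phi_1$. Because the $\phi_k$ form a basis, every $\nu$ overlaps $\phi_1$ or $\phi_2$. If $\mathcal{C}$ has only one rail of $b$, that rail is $\phi_0$, and then each of $\phi_1$ and $\phi_2$ overlaps some $\nu$.

With at most three beam splitters, $\mathcal{C}$ has three or four rails. Suppose it has four, so that all other clusters are single rails. If two of the four belong to $b$, then $\mu$ and $\mu'$ both exist and one of them is coupled to the remaining rail of $b$. If only one belongs to $b$, then at least one of $\mu$ and $\mu'$ exists, and it is coupled to some $\nu$. In both cases a cluster of one rail is coupled to two clusters, a contradiction.

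Suppose instead that $\mathcal{C}$ has three rails. Then $\mu$ and $\mu'$ both exist, and each is coupled to $\mathcal{C}$ and to some $\nu$, so neither can be a cluster by itself. At most one beam splitter lies outside $\mathcal{C}$, and it must join $\mu$ to $\mu'$. This cluster of two rails is coupled to $\mathcal{C}$ and to both remaining rails of $b$, which are separate clusters. That makes three, a contradiction. The circuit (\ref{eq:circuit}) is therefore minimal.

The choice of basis matters for reaching this minimum. In the group basis used in Ref.~\cite{Berry}, every $a_k$, $\phi_k$ and $c_k$ overlaps all three rails of its qutrit. The cluster $\mathcal{C}$ then has at least nine rails, and at least eight beam splitters are needed. If that basis is wanted, it can be restored after our circuit with at most three beam splitters per qutrit \cite{Reck} and no change in $p$.

\section{Conclusions}
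\label{sec:5}

A pair of non-Abelian charges on a triangular plaquette can be prepared with four balanced beam splitters and probability $3/10$, in place of $14$ beam splitters and probability $9/55$. With the same kind of input no circuit is smaller, and no two-photon source or passive network takes the probability above $0.30785$. Braiding needs only phase shifts and crossings, and the fusion data are obtained on every accepted run. Six beam splitters give the corresponding state on a square, where the outcome of a braid cannot be seen on any one spin.

These results assume indistinguishable photons and neglect the emission of additional pairs. The upper bound does not cover schemes with further ancillary photons, feed-forward or stimulated emission, and we have not shown that the circuit for the square is optimal. The fusion measurement is destructive, but it works for a charge pair on a planar lattice of any size. The preparation circuits are postselected and cannot simply be chained, so comparably small circuits for several plaquettes remain to be found.

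\appendix

\section{Equally pumped crystals}
\label{app:equal}

The input of Ref.~\cite{Berry} is $z(x_0y_0+x_1y_1+x_2y_2)/\sqrt3$. A fifth balanced beam splitter that discards half the light in $x_0$ turns this into $\sqrt{5/6}$ times the state (\ref{eq:input}), plus a term that is rejected. The circuit (\ref{eq:circuit}) then gives $p=1/4$.

A larger network recovers $p=3/10$. Keep the four direct connections of Sec.~\ref{sec:triangle}, put $b_\pm=(b_1\pm b_2)/\sqrt2$ and $f_\pm=(c_2\pm a_1)/\sqrt2$, and let
\begin{equation}
\eqalign{
z\to\sqrt{3/10}\;b_++\sqrt{7/10}\;f_+,\cr
(y_2+x_1)/\sqrt2\to\sqrt{6/7}\;b_0+(\sqrt{21}\;b_+-3f_+)/16,\cr
(y_2-x_1)/\sqrt2\to\sqrt{3/7}\;b_-+3f_-/4 .}
\end{equation}
The three images are orthogonal, and their squared norms are $1$, $6/7+15/128<1$ and $3/7+9/16<1$. With two discarded rails the map therefore extends to a unitary, which can be built from beam splitters \cite{Reck}.

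Write $\beta=\sqrt{3/10}$. After postselection $zx_0y_0\to\beta\,a_0\phi_0c_0$. For $zx_2y_2$, either $z$ or $y_2$ must supply the photon in $c_2$. Their amplitudes to do so are $\sqrt{7/20}$ and $9/32$, so the result is $a_2c_2$ times
\[
\sqrt{\frac{7}{40}}\left(\sqrt{\frac67}\,b_0+\frac{\sqrt{21}}{16}\,b_++\sqrt{\frac37}\,b_-\right)+\frac{9\beta}{32}\,b_+
=\beta\left(\frac{b_0}{\sqrt2}+\frac{b_++b_-}{2}\right).
\]
This equals $\beta\phi_2$. The calculation for $zx_1y_1$ is the same with $a_1$ in place of $c_2$ and the sign of $b_-$ reversed, and gives $\beta\,a_1\phi_1c_1$. By Eq.~(\ref{eq:phi}) the postselected output is $\beta\Psi_3$, so $p=3/10$.

\section{Minimising over the weights}
\label{app:min}

All three weights in Eq.~(\ref{eq:cost}) must be positive, and then $\eta_i+\eta_2>(\eta_i+\eta_2)^2\ge4\eta_i\eta_2$ for $i=1,3$. Fix $\eta_2=\eta$. The square bracket in Eq.~(\ref{eq:cost}) is a convex function of $\eta_i$, so we may take $\eta_1=\eta_3=\xi$, with $\xi\le(1-\eta)/2$.

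Put $\kappa=\xi+\eta-4\xi\eta$ and $D=1-3\eta+4\eta^2\ge7/16$. The bracket decreases with $\xi$ provided that $4\eta-1<3(\kappa/\xi)^2$. This always holds, because
\[
\frac{\kappa}{\xi}=1-4\eta+\frac{\eta}{\xi}\ge\frac{D}{1-\eta},\qquad
(4\eta-1)(1-\eta)^2\le\frac14<3\Big(\frac{7}{16}\Big)^2 .
\]
The minimum is thus at $\xi=(1-\eta)/2$, where $\kappa=D/2$ and
\begin{equation}
\frac3p=E(\eta)\equiv\frac1\eta+\frac{3}{1-\eta}+\frac1D .
\end{equation}
This is the expression in Eq.~(\ref{eq:pmax}).

It remains to bound its minimum. H\"older's inequality gives $2/\eta^3+6/(1-\eta)^3\ge(2^{1/4}+6^{1/4})^4>57$, and $(1/D)''\ge-8/D^2>-42$. Hence $E''>15$ on $(0,1)$. At $\eta=7/20$,
\[
E=\frac{9755}{1001},\qquad |E'|=\left|-\frac{400}{49}+\frac{1200}{169}+\frac{125}{121}\right|<0.03 .
\]
The minimum of $E$ therefore lies below $9755/1001$ by at most $(0.03)^2/30=3\times10^{-5}$, which gives $0.30784<p_{\max}<0.30785$.

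\end{document}
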